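# A short proof of spectrum universality for sums of independent random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brailovskaya and van Handel proved that the spectrum of a sum of independent bounded Hermitian random matrices is close, in Hausdorff distance, to the spectrum of the Gaussian matrix with the same mean and covariance. We give a short elementary proof with the same error bound. The proof gives more: for every $k$, the $k$-th eigenvalues of the two matrices are close. We apply Lindeberg's replacement method to a smoothed $k$-th eigenvalue and absorb each replacement error into a positive semidefinite shift of the matrix.

## 1. Introduction

Let $\mathbb H$ be the real vector space of $d\times d$ complex Hermitian matrices, with operator norm $\|\cdot\|$ and semidefinite order $\preceq$. The eigenvalues of $A\in\mathbb H$ are $\lambda_1(A)\ge\dots\ge\lambda_d(A)$. For real $x$, we write $A+x$ for $A+xI$. The letter $C$ denotes universal constants.

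Let $d\ge2$ and
$$X=Z_0+\sum_{i=1}^n Z_i,$$
where $Z_0\in\mathbb H$ is deterministic and $Z_1,\dots,Z_n$ are independent centered random elements of $\mathbb H$. Let $G$ be a Gaussian element of $\mathbb H$ with the same mean and covariance as $X$. The joint law of $X$ and $G$ is arbitrary. Put
$$\sigma^2=\Big\|\sum_{i=1}^n\mathbf E Z_i^2\Big\|,\qquad \sigma_*^2=\sup_{\|v\|=\|w\|=1}\mathbf E|\langle v,(X-Z_0)w\rangle|^2,\qquad R=\max_{1\le i\le n}\operatorname{ess\,sup}\|Z_i\|,$$
and
$$\delta(t)=R^{1/3}\sigma^{2/3}t^{2/3}+Rt,\qquad \varepsilon(t)=\sigma_*t^{1/2}+\delta(t).$$
We assume $0<R<\infty$, since otherwise there is nothing to prove.

### Known results

The main theorem of Brailovskaya and van Handel is the following. Here $d_{\rm H}$ is the Hausdorff distance.

**Theorem 1** ([1, Theorem 2.6]). *For all $t\ge0$,*
$$\mathbf P\big[d_{\rm H}(\operatorname{sp}X,\operatorname{sp}G)>C\varepsilon(t)\big]\le de^{-t}.$$
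*Moreover, $\mathbf E\,d_{\rm H}(\operatorname{sp}X,\operatorname{sp}G)\le C\varepsilon(\log d)$.*

The proof in [1] has two stages. The first compares high moments of the resolvents of $X$ and $G$. The second passes from resolvent moments to spectra, using a new concentration inequality for the resolvent norm of $X$.

The simplest previous proof that I know is due to Tropp [2]. It gives a more elementary treatment of the first stage and refers to [1, Section 7] for the second.

Lindeberg's method was applied to matrix sums in [3] and [4]. In particular, [4] combines it with Stahl's theorem to obtain sharper one-sided bounds for the extreme eigenvalues. These bounds do not cover the interior of the spectrum. Sharpened universality principles based on operator methods are announced in [5].

### What is new

We prove the following strengthening of Theorem 1. For real random variables $U,U'$, let $\mathcal W_p(U,U')$ be the Wasserstein distance between their laws, that is, the infimum of $\|U-U'\|_{L^p}$ over all couplings.

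**Theorem 2.**

*(a) For every $1\le k\le d$ and every integer $p\ge\max(2,\log d)$,*
$$\mathcal W_p\big(\lambda_k(X),\lambda_k(G)\big)\le C\delta(p).$$

*(b) Let $D=\max_k|\lambda_k(X)-\lambda_k(G)|$. For all $t\ge0$,*
$$\mathbf P[D>C\varepsilon(t)]\le de^{-t}.$$
*Moreover, $\mathbf ED\le C\varepsilon(\log d)$.*

Since $d_{\rm H}(\operatorname{sp}X,\operatorname{sp}G)\le D$, part (b) contains Theorem 1. It also controls multiplicities, which the Hausdorff distance does not detect (see [1, Section 9.5]). To my knowledge, this comparison of all the ordered eigenvalues is new.

The proof replaces both stages of the earlier argument.

| Task | In [1] | In [2] | Here |
|---|---|---|---|
| Comparing $X$ with $G$ | Interpolation, high-order cumulant expansion, Möbius inversion | Interpolation, exchangeable counterparts, matrix Rosenthal inequality | Second-order Lindeberg replacement |
| Bounding the error terms | Complex interpolation, Lieb–Thirring inequality | Matrix difference calculus, new trace inequalities | Neumann series, with terms grouped by smallest index |
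| Concentration for $X$ | Entropy method, self-bounding functions, matrix Bernstein inequality | Taken from [1] | Not needed |
| Reaching the spectrum | Resolvent comparison on a net | Taken from [1] | A smoothed eigenvalue, then a maximum over $k$ |

We use three standard results:

- Weyl's inequalities: $\lambda_k$ is nondecreasing for $\preceq$ and is $1$-Lipschitz for the operator norm.
- The central limit theorem for i.i.d. random vectors.
- Gaussian concentration: an $L$-Lipschitz function $f$ of a standard Gaussian vector satisfies $\|f-\mathbf Ef\|_{L^p}\le CL\sqrt p$ for $p\ge1$ [6, Theorems 5.6 and 2.1].

### The idea, and its sources

The obstacle to Lindeberg's method [7, 8] is explained in [1, Section 4]. Bounding each replacement error separately produces a sum of norms, such as $\sum_i\mathbf E\|Z_i\|^2$, whereas the theorem needs $\|\sum_i\mathbf EZ_i^2\|$.

We use increasing test functions whose Taylor remainder is controlled by their own gradient. The error made in replacing $Z_i$ is then at most the gain from shifting the matrix by a small multiple of $\mathbf EZ_i^2$. These shifts add as matrices, and we take the norm only after summing them.

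The shift is analogous to the matrix compensator in the matrix Freedman inequality of Oliveira and Tropp (see [9]). Our smoothed eigenvalue is a kernel-smoothed quantile, a classical object in statistics [10]. Bao, Bucht and Schnelli [11] recently used such quantiles to compare order statistics of eigenvector entries. Our kernel is a power of the resolvent, as in [1, 2]. Inequality (7) below is, up to a factor $m$, a deterministic version of [1, Proposition 5.1]. We prove it directly.

## 2. Lindeberg replacement with a shift

Let $K\ge1$. Call $\Phi:\mathbb H\to\mathbb R$ **$K$-regular** if for every $A\in\mathbb H$ there are a matrix $\rho\succeq0$ and a real quadratic form $Q$ on $\mathbb H$ such that
$$\big|\Phi(A+H)-\Phi(A)-\operatorname{Tr}\rho H-Q(H)\big|\le K\|H\|\operatorname{Tr}\rho H^2\qquad\text{whenever }\|H\|\le 1/K.\tag{1}$$
Such a function is differentiable, with gradient $\rho\succeq0$ at $A$. It is therefore continuous and nondecreasing for $\preceq$. Its translates are also $K$-regular.

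**Proposition 3.** *Let $\Phi$ be bounded and $K$-regular, and suppose $R\le1/(4K)$. With $\Delta=32KR\sigma^2$,*
$$\mathbf E\Phi(X)\le\mathbf E\Phi(G+\Delta),\qquad \mathbf E\Phi(G)\le\mathbf E\Phi(X+\Delta).$$

*Proof.* **One summand.** Let $Z,Y$ be centered random elements of $\mathbb H$ with the same covariance and with $\|Z\|,\|Y\|\le r\le1/(2K)$. Put $V=\mathbf EZ^2=\mathbf EY^2$. We claim that
$$\mathbf E\Phi(A+Z)\le\mathbf E\Phi(A+Y+8KrV)\qquad\text{for every }A\in\mathbb H.\tag{2}$$

Set $S=4KrV$, $H_-=Z-S$ and $H_+=Y+S$. Since $\|V\|\le r^2$ and $4Kr^2\le1$, we have $\|S\|\le r$ and $S^2\preceq V$. Hence
$$\|H_\pm\|\le2r\le 1/K,\qquad \mathbf EH_\pm^2=V+S^2\preceq2V.$$
Take $\rho$ and $Q$ from (1) at $A$. The quadratic terms agree, because $\mathbf EQ(H_\pm)=\mathbf EQ(Z)+Q(S)$. Each of the two remainders has expected absolute value at most $4Kr\operatorname{Tr}\rho V$. Therefore
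$$\mathbf E\Phi(A+H_+)-\mathbf E\Phi(A+H_-)\ge2\operatorname{Tr}\rho S-8Kr\operatorname{Tr}\rho V=0.$$
Replacing $A$ by $A+S$ gives (2).

**All summands.** Let $Y_1,\dots,Y_n$ be independent of each other and of the $Z_i$, and suppose that each pair $Z_i,Y_i$ satisfies the hypotheses above. Apply (2) to one summand at a time, conditionally on the others. The accumulated shift is $8Kr\sum_i\mathbf EZ_i^2\preceq8Kr\sigma^2I$. By monotonicity, for every $A$,
$$\mathbf E\Phi\Big(A+\sum_{i=1}^nZ_i\Big)\le\mathbf E\Phi\Big(A+\sum_{i=1}^nY_i+8Kr\sigma^2\Big).\tag{3}$$
The same holds with the two families interchanged.

**The Gaussian limit.** Let $Z_i^{(1)},Z_i^{(2)},\dots$ be copies of $Z_i$, all independent, and put
$$X_j=Z_0+\sum_{i=1}^n\sum_{l=1}^{4^j}2^{-j}Z_i^{(l)}.$$
Then $X_0$ has the law of $X$, and every $X_j$ has the same parameter $\sigma$. In law, $X_{j+1}$ is obtained from $X_j$ by replacing each random summand by half the sum of four independent copies of it. This preserves the covariance of the summand. Both the old and the new summands have norm at most $r_j=2^{1-j}R\le1/(2K)$.

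Apply (3) repeatedly. Since $\sum_{j\ge0}8Kr_j\sigma^2=\Delta$, we obtain, for every $j$,
$$\mathbf E\Phi(X)\le\mathbf E\Phi(X_j+\Delta),\qquad \mathbf E\Phi(X_j)\le\mathbf E\Phi(X+\Delta).$$
By the central limit theorem, $X_j\to G$ in law. As $\Phi$ is bounded and continuous, the proposition follows. ∎

## 3. A smoothed eigenvalue

Fix an integer $p\ge2$. Let $\xi$ be a real random variable with density
$$g(x)=c\Big(1+\frac{x^2}{4p^2}\Big)^{-p},$$
where $c$ is the normalizing constant, and let $F$ be its distribution function. We have
$$\mathbf E\Big|\frac{\xi}{2p}\Big|^p=\frac{\int|y|^p(1+y^2)^{-p}\,dy}{\int(1+y^2)^{-p}\,dy}\le\frac{\int(1+y^2)^{-1}\,dy}{\int_{-1}^12^{-p}\,dy}=\frac\pi2\,2^p\le3^p.$$
Together with Markov's inequality and the symmetry of $g$, this gives
$$\|\xi\|_{L^p}\le6p,\qquad F(-18p)=1-F(18p)\le\tfrac12\,3^{-p}.\tag{4}$$

The function $\operatorname{Tr}F(A-x)$ is a smoothed count of the eigenvalues of $A$ above $x$. The next lemma shows that it is $2$-regular. The lemma holds in every dimension, including dimension one.

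**Lemma 4.** *For every $A\in\mathbb H$ there is a real quadratic form $q$ with $|q(H)|\le\operatorname{Tr}g(A)H^2$ for all $H\in\mathbb H$, such that for $\|H\|\le\frac12$,*
$$\big|\operatorname{Tr}F(A+H)-\operatorname{Tr}F(A)-\operatorname{Tr}g(A)H-q(H)\big|\le2\|H\|\operatorname{Tr}g(A)H^2.$$

*Proof.* We start from the identity
$$\operatorname{Tr}F(A+H)-\operatorname{Tr}F(A)=\int_0^1\operatorname{Tr}\big[g(A+sH)H\big]\,ds.\tag{5}$$
For a polynomial and its derivative, this follows from cyclicity of the trace. It extends to $F$ by $C^1$ approximation on a compact interval.

Work in an eigenbasis $e_1,\dots,e_d$ of $A$, with the eigenvalues ordered so that $|a_1|\le\dots\le|a_d|$. The matrices $T_\pm=(I\pm\mathrm iA/2p)^{-1}$ are diagonal. Their $j$-th diagonal entries have a common modulus $\tau_j$, and
$$1\ge\tau_1\ge\dots\ge\tau_d,\qquad g(a_j)=c\,\tau_j^{2p}.$$
The matrix $g(A+sH)/c$ is a product of $2p$ factors, $p$ of each sign, of the form
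$$\Big(I\pm\frac{\mathrm i(A+sH)}{2p}\Big)^{-1}=\sum_{l\ge0}\Big(\mp\frac{\mathrm is}{2p}\,T_\pm H\Big)^lT_\pm.$$
These series converge absolutely when $\|sH\|\le 1$. Multiplying them out gives
$$\operatorname{Tr}\big[g(A+sH)H\big]=\operatorname{Tr}g(A)H+\sum_{m\ge2}s^{m-1}b_m(H).\tag{6}$$
Here $b_m$ is a homogeneous polynomial of degree $m$. It is real, because the left side is real for real $s$.

There are at most $(2p)^{m-1}$ ways to distribute $m-1$ copies of $H$ among the $2p$ factors. Each way contributes to $b_m(H)$ a coefficient of modulus $c(2p)^{-(m-1)}$ times a trace $\operatorname{Tr}[M_1H\cdots M_mH]$. In this trace, each $M_\nu$ is a product of $n_\nu$ matrices $T_\pm$, and $\sum_\nu n_\nu\ge2p$. We claim that
$$c\,\big|\operatorname{Tr}[M_1H\cdots M_mH]\big|\le m\|H\|^{m-2}\operatorname{Tr}g(A)H^2.\tag{7}$$

To see this, expand the trace as
$$\sum_{j_1,\dots,j_m}(M_1)_{j_1j_1}H_{j_1j_2}\cdots(M_m)_{j_mj_m}H_{j_mj_1}.$$
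Group the terms by the smallest index $j=\min_\nu j_\nu$ and the first position $l$ at which it occurs. The group $(j,l)$ sums to
$$(M_l)_{jj}\;e_j^*\Big(\prod_{\nu=l+1}^{m}H\widetilde M_\nu\Big)\Big(\prod_{\nu=1}^{l-1}H\widetilde M_\nu\Big)He_j,$$
with the products taken in increasing order. Here $\widetilde M_\nu$ is $M_\nu$ with its first $j-1$ diagonal entries set to zero if $\nu>l$, and its first $j$ entries set to zero if $\nu<l$.

The ordering of the $\tau_j$ gives $\|\widetilde M_\nu\|\le\tau_j^{n_\nu}$. So the sum of the group has modulus at most $\tau_j^{2p}\|H\|^{m-2}\|He_j\|^2$. Summing over $j$ and $l$ proves (7), since $\sum_jc\,\tau_j^{2p}\|He_j\|^2=\operatorname{Tr}g(A)H^2$.

It follows that $|b_m(H)|/m\le\|H\|^{m-2}\operatorname{Tr}g(A)H^2$. Now insert (6) into (5) and take $q=b_2/2$. The remainder is $\sum_{m\ge3}b_m(H)/m$, and $\sum_{m\ge3}\|H\|^{m-2}\le2\|H\|$. ∎

Fix $1\le k\le d$. The function $x\mapsto\operatorname{Tr}F(A-x)$ is continuous and decreases strictly from $d$ to $0$. We may therefore define the **smoothed $k$-th eigenvalue** $\Lambda(A)$ by
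$$\operatorname{Tr}F\big(A-\Lambda(A)\big)=k-\tfrac12.$$
By Weyl's inequality, $\Lambda$ is nondecreasing for $\preceq$. Also $\Lambda(A+x)=\Lambda(A)+x$. Hence $|\Lambda(A+H)-\Lambda(A)|\le\|H\|$.

**Lemma 5.**

*(a) If $p\ge\log d$, then $|\Lambda(A)-\lambda_k(A)|\le18p$ for all $A\in\mathbb H$.*

*(b) The function $F\circ\Lambda$ is $72$-regular.*

*Proof.* (a) By (4), $F(-18p)<1/(2d)$. Therefore
$$\operatorname{Tr}F\big(A-\lambda_k(A)-18p\big)\le k-1+dF(-18p)<k-\tfrac12$$
and
$$\operatorname{Tr}F\big(A-\lambda_k(A)+18p\big)\ge kF(18p)>k-\tfrac12.$$
This proves (a).

(b) Fix $A$, and put $y=\Lambda(A)$ and $\rho=g(A-y)/\operatorname{Tr}g(A-y)$. The matrix $\rho$ is positive definite with trace one. Thus $|P|_\rho=(\operatorname{Tr}\rho P^2)^{1/2}$ is a Euclidean norm on $\mathbb H$, with $|I|_\rho=1$ and $|P|_\rho\le\|P\|$.

Let $B$ be the quadratic form of Lemma 4 at $A-y$, divided by $\operatorname{Tr}g(A-y)$. Then $|B(P)|\le|P|_\rho^2$. On a Euclidean space, a quadratic form and its symmetric bilinear form have the same norm, so
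$$|B(P)-B(P')|\le|P-P'|_\rho\,|P+P'|_\rho.\tag{8}$$

Let $\eta=\|H\|\le1/72$, and write
$$\mu=\Lambda(A+H)-y,\qquad a=\operatorname{Tr}\rho H,\qquad h=|H|_\rho,\qquad u=|H-\mu|_\rho.$$
Then $|\mu|\le\eta$, $h\le\eta$ and $u\le\|H-\mu\|\le2\eta$. Since $h^2=a^2+|H-a|_\rho^2$, both $|a|$ and $|H-a|_\rho$ are at most $h$.

By the definition of $\Lambda$, the function $\operatorname{Tr}F$ takes the same value at $A-y$ and at $(A-y)+(H-\mu)$. Lemma 4 therefore gives
$$|a-\mu+B(H-\mu)|\le4\eta u^2.\tag{9}$$
In particular, $|\mu-a|\le2u^2$. Hence $u\le|H-a|_\rho+|\mu-a|\le h+2u^2\le h+u/2$. It follows that
$$u\le2h,\qquad|\mu-a|\le8h^2,\qquad|\mu|\le2h.$$
These bounds and (8) show that both $|\mu^2-a^2|$ and $|B(H-\mu)-B(H-a)|$ are at most $8h^2\cdot3h\le24\eta h^2$. Combining this with (9), we get
$$|\mu-a-B(H-a)|\le40\eta h^2,\qquad|\mu^2-a^2|\le24\eta h^2.\tag{10}$$

Finally, Lemma 4 in dimension one gives a number $\beta\in[-1,1]$, depending on $y$ but not on $H$, such that
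$$\big|F(y+\mu)-F(y)-g(y)(\mu+\beta\mu^2)\big|\le2g(y)|\mu|^3\le8g(y)\eta h^2.$$
Substituting (10) yields
$$\Big|F(\Lambda(A+H))-F(\Lambda(A))-g(y)a-g(y)\big(B(H-a)+\beta a^2\big)\Big|\le72\,\eta\,g(y)h^2.$$
As $a$ is linear in $H$, the expression $B(H-a)+\beta a^2$ is a quadratic form in $H$. So this is (1), with $K=72$ and gradient $g(y)\rho$. ∎

## 4. Proof of Theorem 2

**Part (a).** Suppose first that $R\le1/288$, and put $\Delta=32\cdot72\,R\sigma^2=2304R\sigma^2$. Take $\xi$ independent of $X$ and $G$, and set
$$U=\Lambda(X)-\xi,\qquad U'=\Lambda(G)-\xi.$$
For real $x$, the function $\Phi(A)=F(\Lambda(A)-x)$ is a translate of $F\circ\Lambda$. It is therefore bounded and $72$-regular. Moreover, $\mathbf E\Phi(X)=\mathbf P[U\ge x]$, and likewise for $G$. Proposition 3 gives, for all $x$,
$$\mathbf P[U\ge x]\le\mathbf P[U'+\Delta\ge x],\qquad\mathbf P[U'\ge x]\le\mathbf P[U+\Delta\ge x].$$
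The quantile functions of $U$ and $U'$ thus differ by at most $\Delta$, and so $\mathcal W_p(U,U')\le\Delta$.

By (4) and Lemma 5(a), both $\|U-\lambda_k(X)\|_{L^p}$ and $\|U'-\lambda_k(G)\|_{L^p}$ are at most $24p$. The triangle inequality gives
$$\mathcal W_p\big(\lambda_k(X),\lambda_k(G)\big)\le2304R\sigma^2+48p.$$

For general $R$, apply this bound to $X/\theta$ and $G/\theta$, where $\theta\ge288R$. We obtain
$$\mathcal W_p\big(\lambda_k(X),\lambda_k(G)\big)\le\frac{2304R\sigma^2}{\theta^2}+48p\,\theta.$$
The choice $\theta=288R+(R\sigma^2/p)^{1/3}$ proves (a).

**Part (b).** Write $G=Z_0+\sum_j\gamma_jA_j$, with deterministic $A_j\in\mathbb H$ and independent real standard Gaussians $\gamma_j$. By Cauchy–Schwarz, for every real vector $x$,
$$\Big\|\sum_jx_jA_j\Big\|=\sup_{\|v\|=\|w\|=1}\Big|\sum_jx_j\langle v,A_jw\rangle\Big|\le\sigma_*\|x\|_2.$$
Hence $\lambda_k(G)$ is a $\sigma_*$-Lipschitz function of $(\gamma_j)$.

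Let $m_k=\mathbf E\lambda_k(G)$, and let $p\ge\max(2,\log d)$ be an integer. Gaussian concentration, followed by part (a), gives
$$\|\lambda_k(G)-m_k\|_{L^p}\le C\sigma_*\sqrt p,\qquad\|\lambda_k(X)-m_k\|_{L^p}\le C\varepsilon(p).$$
These bounds involve only the separate laws of $X$ and $G$. So for any joint law,
$$\|D\|_{L^p}\le d^{1/p}\max_k\|\lambda_k(X)-\lambda_k(G)\|_{L^p}\le C\varepsilon(p).\tag{11}$$

The tail bound is trivial for $t<\log d$. For $t\ge\log d\ge\log2$, take $p=\lceil t\rceil+1$. Then $p\le4t$, so $\varepsilon(p)\le4\varepsilon(t)$. With $C$ the constant in (11), Markov's inequality gives
$$\mathbf P[D>4eC\varepsilon(t)]\le e^{-p}\le de^{-t}.$$
For $t=\log d$, the same choice of $p$ gives $\mathbf ED\le\|D\|_{L^p}\le4C\varepsilon(\log d)$. This proves Theorem 2, and with it Theorem 1. ∎

## 5. A dimension-free by-product

The same argument compares the mean spectral distributions, without using Lemma 5.

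**Corollary 6.** *Let $J$ be uniform on $\{1,\dots,d\}$ and independent of $X$ and $G$. For every integer $p\ge2$,*
$$\mathcal W_p\big(\lambda_J(X),\lambda_J(G)\big)\le C\delta(p).$$

*Proof.* By Lemma 4, the function $\Phi(A)=d^{-1}\operatorname{Tr}F(A-x)$ is bounded and $2$-regular. With $\xi$ independent of everything else, $\mathbf E\Phi(X)=\mathbf P[\lambda_J(X)-\xi\ge x]$. Repeat the proof of Theorem 2(a) with $U=\lambda_J(X)-\xi$ and $U'=\lambda_J(G)-\xi$. This gives the bound $64R\sigma^2/\theta^2+12p\,\theta$ for every $\theta\ge8R$. Take $\theta=8R+(R\sigma^2/p)^{1/3}$. ∎

In particular,
$$\Big|\big(\mathbf E\,d^{-1}\operatorname{Tr}|X|^p\big)^{1/p}-\big(\mathbf E\,d^{-1}\operatorname{Tr}|G|^p\big)^{1/p}\Big|\le C\delta(p).$$
For even $p$, this is the case $q=\infty$ of the first moment inequality in [1, Theorem 2.9].
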